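# Multifractality and finite-size scaling at the hidden localization transition of the rotated Aubry-André model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The canonically rotated Aubry-André model is a chain with quasiperiodic hopping whose localization transition, at $|J|=|K|$, takes place in a rotated basis. Numerical results of Marra indicate that the transition appears in position space as a dip of the normalized participation ratio (NPR) and through multifractal eigenstates. Here I prove these observations and extend them to two-sided scaling bounds across the phase diagram. On a ring of $N$ sites whose frequency has bounded partial quotients, the average NPR lies between two negative powers of the length $\xi=\min\{N,\lceil 1/|\ln|J/K||\rceil\}$, uniformly in size, couplings and phase. At the transition, every individual eigenstate has $0<D_q<1$ for all $q>0$, and $D_q$ is not constant in $q$. Away from the transition, the multifractal structure extends up to $\xi$ and stops there, so the correlation length exponent in position space is $\nu=1$.

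## I. Introduction

The Aubry-André model [1] passes from extended to localized eigenstates at a finite strength of its quasiperiodic potential [2]. Marra [3] replaced position and momentum in this model by a rotated pair of conjugate operators and obtained

$$
H=\sum_n\left(Je^{i\theta_n}+Ke^{-i\theta_n}\right)|n+1\rangle\langle n|+\text{h.c.},\qquad \theta_n=\tfrac12\left(\omega n+\phi-\tfrac\omega2\right).\tag{1}
$$

By exact diagonalization, he found that the eigenstates are extended in position and momentum for $|J|\ne|K|$. At $|J|=|K|$, the average inverse participation ratio (IPR) and the average NPR both decay as powers of the size.

The rigorous results that I know for such chains concern spectra and transport. Equation (1) is the extended Harper model [4] with only its next-nearest-neighbor couplings retained. Inside the self-dual region of that model, the spectrum changes from absolutely continuous to singular continuous when these couplings become equal, for almost every phase [5]. At $|J|=|K|$, Eq. (1) is the critical Harper operator in the chiral gauge. This form has been used to bound the dimension of the spectrum [6,7], to exclude eigenvalues [8], and to study diffusion [9].

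Less is known about the shape of the wavefunctions. The zero mode is explicit [10,11] and its multifractal spectrum was computed numerically [11], while a description of other states rests on a string hypothesis [12]. The spectral type alone gives neither power laws for participation ratios nor estimates uniform near the transition.

Here I prove such estimates. The proof combines an exact formula for the propagator with the self-duality of Eq. (1). It uses no numerical input.

## II. Rotated Aubry-André model and scaling bounds

Consider Eq. (1) on a ring of $N$ sites, with $JK\neq0$, any phase $\phi$ and any boundary twist. Let $\alpha=\omega/4\pi=P/N$ be in lowest terms, with partial quotients at most $A$. This includes the approximants of the metallic ratios used in Ref. [3]. **All constants $c,C,\gamma>0$ depend only on $A$**, unless a subscript indicates otherwise. Define

$$
\delta=\big|\ln|J/K|\big|,\qquad \xi=\min\{N,\lceil1/\delta\rceil\}.
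$$

Divide the ring into $N_\ell=\lceil N/\ell\rceil$ boxes of $\ell$ consecutive sites, the last possibly shorter. For a normalized state with box probabilities $p_i$, let

$$
\mathrm{NPR}^{(\ell)}_q=\frac1{N_\ell}\Big(\sum_ip_i^{\,q}\Big)^{1/(1-q)},
$$

with limits taken at $q=1,\infty$. This quantity is nonincreasing in $q$. For $\ell=1$ it is the $\mathrm{NPR}_q$ of Ref. [3], and $\mathrm{IPR}_q=1/(N\,\mathrm{NPR}_q)$. Write $\|u\|_I^2=\sum_{n\in I}|u_n|^2$ for an interval $I$ of sites, and set

$$
\Lambda(\psi)=\frac N\xi\max_{|I|=\xi}\|\psi\|_I^2 .
$$

**Theorem.** *For every normalized eigenstate $\psi$, every $0<q\le\infty$ and every $1\le\ell\le\xi$,*

$$
\frac{c}{\Lambda(\psi)}\Big(\frac\ell\xi\Big)^{\min\{1-\gamma,\,Cq\}}\le \mathrm{NPR}_q^{(\ell)}(\psi)\le C\Big(\frac\ell\xi\Big)^{\gamma\min\{q,1\}}.\tag{2}
$$

*Moreover, with $\langle\cdot\rangle$ the average over any orthonormal eigenbasis,*

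$$
\Lambda(\psi)\le C\ln(2N/\xi),\qquad \langle\Lambda\rangle\le C.\tag{3}
$$

Since $\langle1/\Lambda\rangle\ge1/\langle\Lambda\rangle$, the theorem has three consequences.

1. For $q\ge1$,
$$
c\,\xi^{-(1-\gamma)}\le\langle\mathrm{NPR}_q\rangle\le C\,\xi^{-\gamma}.\tag{4}
$$
The average NPR therefore vanishes in the thermodynamic limit if and only if $|J|=|K|$.

2. At $|J|=|K|$ one has $\xi=N$ and $\Lambda=1$. Along any sequence of eigenstates, each limit point $D_q$ of $-\ln \mathrm{IPR}_q/\ln N$ satisfies
$$
\max\{\gamma,1-Cq\}\le D_q\le1-\gamma\min\{q,1\}.\tag{5}
$$
In particular $D_q>D_1$ for $q<\gamma/C$, so the states are not monofractal.

3. For $\ell\ge\xi$, the definition of $\Lambda$ gives $\mathrm{NPR}^{(\ell)}_q\ge c/\Lambda$. Thus $\langle\mathrm{NPR}_q^{(\ell)}\rangle\to0$ exactly when $\ell/\xi\to0$. This identifies the correlation length and gives $\nu=1$.

Up to a gauge and a twist, only the moduli of the hoppings matter. In the momentum basis, ordered in steps of $\omega/2$, these moduli have the same form [3]. The theorem therefore holds in momentum space too.

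After rescaling the energy and shifting $\phi$, I take $J=1/K=e^{\delta/2}$. Put $\beta=2\alpha$, $y=\delta/2\pi$ and $s(z)=2\sin\pi z$. The eigenvalue equation at phase $x$ becomes

$$
a_nu_{n+1}+b_{n-1}u_{n-1}=Eu_n,\qquad a_n=s(x+n\beta+iy),\quad b_n=s(x+n\beta-iy).\tag{6}
$$

With $(Tu)_n=u_{n+1}$ and $Z=e^{i\pi(x+n\beta)}$,

$$
H=JV+KW+\text{h.c.},\qquad V=iZ^{-1}T,\quad W=-iZT,\quad VW=e^{2\pi i\beta}WV.\tag{7}
$$

Eigenstates of the ring extend to solutions on $\mathbb Z$ with periodic modulus.

Let $Q\in\{N,N/2\}$ be the denominator of $\beta$, and let $|t|_{\mathbb T}$ be the distance from $t$ to $\mathbb Z$. With $\kappa=1/(2A+4)$,

$$
|n\alpha|_{\mathbb T},\ |n\beta|_{\mathbb T}\ge\kappa/n\qquad(0<n<Q).\tag{8}
$$

Hence $\ell\le Q$ consecutive points $x+n\beta$ are $\kappa/\ell$-separated modulo 1 and $C/\ell$-dense modulo 2. An interval of length $\ell$ contains at most one bond with $|a_n|<2\kappa/\ell$.

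Call $I$ *$\theta$-regular* if all its bonds satisfy $|a_n|\ge\theta/|I|$, and *regular* if this holds with $\theta=\kappa/2$. One half of any interval of even length at most $Q$ is $\kappa$-regular. Call a length *short* if it is at most $c\xi$, with $c$ small enough that all intervals in the argument at hand are much shorter than $Q$ and $1/\delta$.

I use two inequalities of Montgomery and Vaughan [13] for points $t_j$ that are $\Delta$-separated modulo 1. The matrix $1/\sin\pi(t_i-t_j)$, with zero diagonal, has norm at most $1/\Delta$. The addition formula then gives $2/\Delta$ for the cotangent. Also, for any $L$ consecutive integers $n$,

$$
\Big|\sum_n\Big|\sum_jr_je^{2\pi int_j}\Big|^2-L\|r\|^2\Big|\le\|r\|^2/\Delta.\tag{9}
$$

I refer to Eq. (9), and to the transpose of its upper bound, as the large sieve.

## III. Exact propagator

Fix a real energy $E$. Let $\Gamma(n,m)$ solve Eq. (6) in $n$, with $\Gamma(m,m)=0$ and $\Gamma(m+1,m)=1/a_m$. Define

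$$
M(I)^2=\sum_{m<n\text{ in }I}|\Gamma(n,m)|^2,
$$

with $M=\infty$ if a bond of $I$ vanishes. This quantity is familiar from subordinacy theory [14]. A *solution on $I$* satisfies Eq. (6) at the interior sites of $I$.

For real $x$, pass to the *real gauge*, whose hoppings are $|a_n|$. The Wronskian $w(u,v)=|a_n|(u_nv_{n+1}-u_{n+1}v_n)$ of two solutions is constant, and $u_mv_n-u_nv_m=w\,\Gamma(n,m)$. On intervals of at least two sites without a vanishing bond, this gives four facts.

**(F1)** Two solutions satisfy $\|u\wedge v\|_I=|w(u,v)|M(I)$, where $\|u\wedge v\|^2=\|u\|^2\|v\|^2-|\langle u,v\rangle|^2$.

**(F2)** If a solution $u$ agrees with a sequence $g$ on the first two sites of $I$, variation of constants gives $\|g-u\|_I\le M(I)\|(H-E)g\|_I$.

**(F3)** If $I\subset I'$, every solution satisfies $\|u\|_{I'}\le [M(I')/M(I)]\,\|u\|_I$. Indeed, the two eigenvalues of $\|\cdot\|_{I'}^2$ relative to $\|\cdot\|_I^2$ are at least 1, and their product is $M(I')^2/M(I)^2$.

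**(F4)** A solution $u$ can be cut off across an interval $B$. That is, there is a sequence $g$, equal to $u$ on one side of $B$ and to zero on the other, such that $e=(H-E)g$ is supported in $B$ and
$$
\|e\|=\|u\|_B/M(B),\qquad\|g\|_B\le2\|u\|_B.
$$
To see this, take a solution $v$ orthogonal to $u$ on $B$ with $w(u,v)=1$, and put $e=\bar v/\|v\|_B^2$ on $B$. Then
$$
g_n=u_n\Big(1-\sum_{m<n}v_me_m\Big)+v_n\sum_{m<n}u_me_m
$$
has the stated properties. The case $u|_B=0$ is trivial.

Now consider the half-line cut off by a vanishing $a_0$. Define $f_{-1}=0$, $f_0=1$ and

$$
s((j+1)\beta)f_{j+1}+s(j\beta-2iy)f_{j-1}=Ef_j,\qquad
\sigma(\ell)=\sum_{0\le j<\ell}|f_j|^2,\qquad \mathcal M(\ell)=\ell\sigma(\ell).
$$

This one sequence determines the propagator at every phase. At $\delta=0$ the half-line chain also appears in Refs. [7,9], and I claim no priority for that case of the following identity.

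**Lemma 1.** *Let $h_k(z)=1/s(z)$ for even $k$ and $h_k(z)=\cos(\pi z)/s(z)$ for odd $k$. For $0\le k<Q$,*

$$
\Gamma(m+k+1,m)=\sum_{j=0}^k r^{(k)}_j\,h_k\big(x+(m+j)\beta+iy\big),\qquad r_j^{(k)}=(-1)^j\bar f_jf_{k-j}.\tag{10}
$$

*Proof.* Take $m=0$. The left side is $\det(E-H_{[1,k]})/(a_0\cdots a_k)$. The determinant has degree at most $k/2$ in $e^{\pm2\pi ix}$, so the quotient tends to zero as $\operatorname{Im}x\to\pm\infty$. Its poles are simple.

Where $a_j=0$, the determinant factorizes over $[1,j]$ and $[j+1,k]$. Divided by the remaining $a_i$, the factors are $(-1)^j\bar f_j$ and $f_{k-j}$. The two sides thus have the same poles and residues, and both acquire the factor $(-1)^{k+1}$ under $x\to x+1$.

Their difference is bounded and entire, hence constant. The limits of the right side at $\pm i\infty$ are opposite, so the constant is zero. ∎

**Lemma 2.** *Let $\ell$ be short and $|I|=\ell$.*

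*(a) If $|\operatorname{Im}x|\le1/\ell$, then $M(I)\le C\sigma(\ell)/\min_I|a_n|$.*

*(b) If $x$ is real and $|a_{n_0}|\le c_1/\ell$, with $c_1$ a small constant, then $M([n_0-\ell+1,n_0+\ell])\ge\sigma(\ell/2)/(4|a_{n_0}|)$.*

*(c) If $x$ is real and $\ell\ge2$, then $M(I)\ge c\mathcal M(c\ell)$.*

*Proof.* Let $n_0$ be the weakest bond, and write $x+n_0\beta+iy=\zeta$ modulo 1, with $|\zeta|\le C/\ell$ minimal. For fixed $k$, Eq. (10) applies the matrix $\pm h_k(\zeta+(m+j-n_0)\beta)$ to $r^{(k)}$. Its entries with $m+j=n_0$ form $h_k(\zeta)$ times a partial permutation.

For $0<|d|<\ell$, minimality gives $|\operatorname{Re}\zeta+d\beta|_{\mathbb T}\ge|d\beta|_{\mathbb T}/2$. Therefore

$$
\sum_{0<|d|<\ell}|h_k(\zeta+d\beta)-h_k(d\beta)|\le C|\zeta|\sum_{0<|d|<\ell}|d\beta|_{\mathbb T}^{-2}\le C\ell .
$$

By the Schur test and the Montgomery-Vaughan inequality, the remaining entries form a matrix of norm at most $C\ell$. Since $\ell\le C/|a_{n_0}|$ and $\sum_{k<\ell}\|r^{(k)}\|^2\le\sigma(\ell)^2$, part (a) follows.

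In (b), $n_0$ is the weakest bond, and for $k<\ell$ the partial permutation contains every column. It dominates the remainder when $c_1$ is small, so the image of $r^{(k)}$ has norm at least $\|r^{(k)}\|/(4|a_{n_0}|)$. Now use $\sum_{k<\ell}\|r^{(k)}\|^2\ge\sigma(\ell/2)^2$.

For (c), the middle third of $I$ contains a bond with $|a_n|\le C/\ell$. Apply (b) there with length $\lfloor c\ell\rfloor$. For bounded $\ell$, use $M\ge1/|a_n|\ge c$. ∎

## IV. The hidden transition below the correlation length

From now on $E$ is an eigenvalue of the ring, while the phase $x$ is arbitrary.

I use self-duality quantitatively, in the spirit of the arguments excluding eigenvalues in Refs. [5,8]. For finitely supported $\varphi$ and real $t$, let

$$
(\Phi_t\varphi)_j=e^{i\pi xj}\sum_n\varphi_ne^{i\pi n(t+j\beta)}.
$$

With $Z_t=e^{i\pi(t+j\beta)}$, one has $\Phi_tZ=T\Phi_t$ and $\Phi_tT=Z_t^{-1}\Phi_t$. By Eq. (7), $\Phi_t$ intertwines $H$ with the chain of hopping $-i(JZ_t+Ke^{-i\pi\beta}Z_t^{-1})$. That chain is gauge equivalent to Eq. (6) at phase $t+(\beta+1)/2$, and I also denote it by $H$. Parseval's identity reads

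$$
\int_0^2|(\Phi_t\varphi)_j|^2dt=2\|\varphi\|^2.\tag{11}
$$

**Lemma 3.** *For short $\ell$, $\mathcal M(2\ell)\le C\mathcal M(\ell)$.*

*Proof.* For bounded $\ell$ this follows from the recursion for $f_j$ and Eq. (8). Let $\ell$ be a large integer and $n=R\ell$, with a constant $R$ fixed below.

Choose an interval of length $n$ on which the eigenstate has maximal norm. Cut the state off on both sides by (F4), across intervals of length $n$ without a vanishing bond. By Lemma 2(c), this gives a normalized $\varphi$, supported on $5n$ sites, with
$$
\|(H-E)\varphi\|\le C/\mathcal M(cn).
$$

Let $g=\Phi_t\varphi$, and let $B_1,\dots,B_R$ be consecutive blocks of length $\ell$ with union $B$. As functions of $\ell t$, the quantities $\|g\|_{B_i}^2/\ell$ are entire of exponential type at most $5\pi R$. They are bounded by $C_R$ on the real axis, by the large sieve. Each has maximum at least $c$ on $[0,C]$, by Eq. (11) and the density of the points $j\beta$.

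Such functions form a compact family that does not contain zero. Multiply the $R$ functions by the monic polynomial whose zeros are the values $\ell t\in[-1,C+1]$ at which some bond of $B$ has $t+(\beta+1)/2+j\beta\in\mathbb Z$. Its degree is at most $C_R$. By compactness, the product has modulus at least $c_R$ somewhere on $[0,C]$. At that $t$,

$$
c_R\ell\le\|g\|_{B_i}^2\le C_R\ell\quad\text{for all }i,\qquad B\text{ is }c_R\text{-regular}.
$$

Rescale so that $1\le\|g\|_{B_i}\le C_R$. By the large sieve, $e=(H-E)g$ satisfies $\|e\|_B\le C_R/\mathcal M(cn)$. By Lemma 2(a), $M(B_i\cup B_{i+1})\le\mu:=C_R\mathcal M(2\ell)$. I claim that

$$
\mathcal M(cR\ell)\le C_R\,\mathcal M(2\ell).\tag{12}
$$

This is immediate if $\mu\|e\|_B>1/2$, so assume the opposite.

Let $g^i$ be the solution agreeing with $g$ on the first two sites of $B_i$. By (F2), $\|g^i\|_{B_i}\ge1/2$ and $\|g^i\|_{B_i\cup B_{i+1}}\le C_R$. For any solution $u$, put $w_i=w(u,g^i)$ and $X_i=\|u\|_{B_i}+\mu|w_i|$.

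By (F1), $u$ is within $2\mu|w_i|$ of a multiple of $g^i$ on $B_i\cup B_{i+1}$. Hence $\|u\|_{B_i\cup B_{i+1}}\le C_RX_i$. Green's identity gives $|w_{i+1}-w_i|\le\|e\|_B\|u\|_{B_i\cup B_{i+1}}$. Thus $X_{i+1}\le C_RX_i$, and $\|u\|_B\le C_RX_1$.

Apply this to $g^1$, and to the solution $v$ orthogonal to it on $B_1$ with $w(v,g^1)=1/\mu$. Both have $X_1\le C_R$, so (F1) gives $M(B)\le C_R\mu$. Lemma 2(c) now yields Eq. (12). Its constant $c$ does not depend on $R$, so choosing $cR\ge8$ finishes the proof. ∎

**Lemma 4.** *For real $x$, solutions $u$, and short intervals of at least two sites:*

*(a) $M(I)\ge c\mathcal M(|I|)$. If $I$ is $\theta$-regular, then $M(I)\le C_\theta\mathcal M(|I|)$.*

*(b) If $I\subset I'$ and $I'$ is regular, then $\|u\|_{I'}\le C(|I'|/|I|)^C\|u\|_I$.*

*(c) $\|u\|_{3I}^2\ge(1+c)\|u\|_I^2$, where $3I$ is the concentric interval of triple length.*

*(d) $\mathcal M(\ell)/\mathcal M(L)\le C(\ell/L)^{1+\gamma}$ for short $L\ge\ell\ge1$.*

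*Proof.* Parts (a) and (b) follow from Lemmas 2 and 3 and (F3).

For (c), remove the weakest bond of $3I$. Then $I$ is covered by at most two regular intervals, each containing an outer third of $3I$. Part (b) gives $\|u\|_I\le C\|u\|_{3I\setminus I}$.

For (d), choose $x$ with $0<|a_0|\le c_1/L$, which is possible because $\delta L$ is small. Let $I_\ell=[1-\ell,\ell]$. Lemmas 2 and 3 give $M(I_\ell)\asymp\sigma(\ell)/|a_0|$. Part (c) and (F1) give $M(I_{3\ell})\ge(1+c)M(I_\ell)$. Iterating yields $\sigma(L)\ge c(L/\ell)^\gamma\sigma(\ell)$. ∎

By Dirichlet's theorem and Eq. (8), every range $[\kappa L,L]$ with $L<Q$ contains a *return time*, meaning an integer $\tau$ with $|\tau\alpha|_{\mathbb T}\le1/\tau$. The next lemma shows that no solution is close to a Bloch wave of period $\tau$.

**Lemma 5.** *If $\tau\ge C$ is a short return time, $x$ is real and $|\lambda|=1$, every finitely supported $\varphi$ satisfies*

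$$
\|\varphi\|\le C\|(T^\tau-\lambda)\varphi\|+C\mathcal M(\tau)\|(H-E)\varphi\|.\tag{13}
$$

*Proof.* Under $\Phi_t$, the operator $T^\tau-\lambda$ becomes multiplication by $\chi_j=e^{-i\pi\tau t-2\pi ij\tau\alpha}-\lambda$. Take $|I|=\lceil1/|\tau\alpha|_{\mathbb T}\rceil\asymp\tau$. Each outer third of $3I$ contains an interval of length $c\tau$ on which $|\chi_j|\ge1$.

Cover $I$ as in the proof of Lemma 4(c). On each piece, approximate $g=\Phi_t\varphi$ by a solution using (F2), and apply Lemma 4(a,b). This gives
$$
\|g\|_I\le C\|\chi g\|_{3I}+C\mathcal M(\tau)\|(H-E)g\|_{3I}.
$$
Square, integrate over $t$, and use Eq. (11). ∎

## V. Multifractal scaling dimension

Lemma 4(c) prevents a state from concentrating. To prevent it from spreading evenly, I first compare solutions at nearby phases.

On a short interval $I$ of length $\ell$, the plane $\mathcal S(x)$ of solutions of Eq. (6) is represented by the meromorphic bivector

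$$
\Omega_{mn}(x)=\Gamma(n,m)\prod_{i\in I,\ i<m}b_i/a_i\qquad(m<n).
$$

Suppose $|\operatorname{Im}x|\le1/\ell$ and $I$ is $\theta$-regular. Then $|b_i|^2\le|a_i|^2+C/\ell^2$ and $\sum_i|a_i|^{-2}\le C_\theta\ell^2$, so the products are bounded by $C_\theta$. For a unit vector $\chi$, put $D_\chi(x)=\chi\wedge\Omega(x)/\mathcal M(\ell)$. Lemmas 2(a) and 4(a) give

$$
\|D_\chi(x)\|\le C_\theta,\qquad \|D_\chi(x)\|\asymp_\theta\operatorname{dist}(\chi,\mathcal S(x))\quad\text{for real }x.\tag{14}
$$

Cauchy's estimate then gives $\|\partial_xD_\chi\|\le C_\theta\ell$ at real $\theta$-regular phases.

**Lemma 6.** *Let $I\subset I'$ be short and $\theta$-regular at the real phase $x$. If $u,v$ are solutions on $I'$ at real phases $x,x'$, then*

$$
\|u\wedge v\|_I\le C_\theta\Big[\big(|I|/|I'|\big)^{1+\gamma}+|I'|\,|x-x'|\Big]\|u\|_{I'}\|v\|_{I'}.\tag{15}
$$

*Proof.* The bound is trivial unless $|I'||x-x'|$ is small. In that case, the derivative bound on $I'$ shows that $v$ is within $C_\theta|I'||x-x'|\,\|v\|_{I'}$ of its projection $v'$ on $\mathcal S(x)$. By (F1), $\|u\wedge v'\|_I=\|u\wedge v'\|_{I'}M(I)/M(I')$. Apply Lemma 4(a,d). ∎

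Call a sequence *$\varepsilon$-flat* on an interval of length $L$ if some constant multiple $u$ of it satisfies $\big|\|u\|_B^2-|B|\big|\le\varepsilon L$ on every subinterval $B$.

**Lemma 7.** *There is $\varepsilon_0>0$, depending only on $A$, such that no solution at a real phase is $\varepsilon_0$-flat on a short interval of length $L\ge1/\varepsilon_0$.*

*Proof.* Otherwise there is a sequence of flat solutions $\psi$, at phases $x_0$, with $\varepsilon\to0$ and $L\ge1/\varepsilon$. All parameters except $A$ may vary along the sequence. On intervals of length much larger than $\varepsilon L$, one has $\|\psi\|_B^2=(1+o(1))|B|$. For two solutions with this property, Eq. (15) bounds the angle between their complex lines on $I$ by

$$
C_\theta\Big[\big(|I|/|I'|\big)^{\gamma}+|I'|^2|x-x'|/|I|\Big].\tag{16}
$$

*Step 1: reduction to real solutions.* In the real gauge, $\bar\psi$ is also a solution. Choose a regular interval of length $\lfloor L/2\rfloor$, and inside it a regular interval of length about $\sqrt\varepsilon L$. By Eq. (16), the angle between $\psi$ and $\bar\psi$ on the smaller interval tends to zero. After multiplication by a phase, $\psi$ is therefore asymptotically equal there to its real part. Renaming the interval and the solution, I may assume that $\psi$ is real in the real gauge and that no bond vanishes.

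From here on, all auxiliary lengths are comparable to fixed fractions of $L$.

*Step 2: translates at nearby phases agree.* Take a $\kappa$-regular interval $I$ of length $\ell\ll L$ in the middle third. It stays regular on the arc $\mathcal A=\{|x-x_0|\le c/\ell\}$. Consider the translates $\psi^j=T^j\psi$ with $|j|\le L/8$ whose phases $x_j=x_0+j\beta$ lie in $\mathcal A$ modulo 2. Neighboring phases in this set differ by at most $C/L$. I claim that for any $\rho>0$, if $\ell/L$ is small enough, then eventually

$$
\min_{|\lambda|=1}\|\psi^j-\lambda\psi\|_I\le\rho\sqrt\ell\qquad\text{for all these }j.\tag{17}
$$

Since $|\partial_x\arg a_n|\le C\delta/|a_n|^2$, the transformation to the real gauge on $I$ varies over $\mathcal A$ by at most $C\delta\ell\le C\ell/L$. Up to this error and constant phases, all the $\psi^j$ are real in one common gauge.

Partition $I$ into intervals of length $n'$, and these into blocks of length $b$. Discard the remainders, and every interval or block that is not $\theta$-regular at $x_0$. By Eq. (8), the discarded fraction is at most $C(\theta+n'/\ell)$. On each retained block, Eq. (16) shows that $\psi^j$ is within $\varepsilon_2\sqrt b$ of $\psi$ or of $-\psi$, where
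$$
\varepsilon_2=C_\theta\big[(b/n')^\gamma+n'^2/(b\ell)+\ell/L\big]+o(1).
$$

It remains to show that the sign is the same on all retained blocks. Take $\ell\ll n\ll L$. At each $x_j$, at least one of the two one-sided extensions of $I$ to length $n$ is regular. Apply Eq. (16) to neighboring phases $x_j,x_{j'}$. Choosing the overall signs successively along $\mathcal A$, starting from $j=0$, gives
$$
\|\psi^j-\psi^{j'}\|_I\le\varepsilon_1\sqrt\ell,\qquad \varepsilon_1=C\big[(\ell/n)^\gamma+n^2/(\ell L)\big]+o(1).
$$

Choose $\theta$, $b/n'$, $n'/\ell$, $\ell/n$ and $n/L$ small, in this order, so that $\varepsilon_2<1/4$ and $\varepsilon_1\sqrt\ell<\sqrt b$. The sign on a retained block then cannot change between neighboring phases. It is positive at $j=0$, hence for all $j$. By flatness, the discarded sites contribute at most $C(\theta+n'/\ell)\ell$ to $\|\psi^j-\psi\|_I^2$. This proves Eq. (17).

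*Step 3: analytic continuation.* Let $\chi=\psi|_I/\|\psi\|_I$. By Eqs. (14) and (17) and the derivative bound, $\|D_\chi\|\le C(\rho+\ell/L)$ on all of $\mathcal A$.

In the variable $\ell(x-x_0)$, the functions $D_\chi$ are meromorphic in a fixed strip. Their poles are $\kappa$-separated, and they are uniformly bounded at any fixed distance from the poles. Apply Montel's theorem to their scalar products with unit vectors, along subsequences on which the poles converge. A limit that vanishes on the rescaled arc vanishes identically.

Consequently, for any $R$ and $\rho'>0$, taking $\rho$ and $\ell/L$ small enough gives

$$
\operatorname{dist}(\chi,\mathcal S(x'))\le\rho'\quad\text{at every real regular phase with }|x'-x_0|\le R/\ell.\tag{18}
$$

*Step 4: contradiction.* Choose $\tau\ll\ell_1\ll n_1\ll\ell$, with $\tau$ a return time. The translate $T^\tau\psi$ is a solution at a phase within $2/\tau$ of $x_0$. Within $1/\ell$ of that phase there is a real $x'$ at which $I$ is regular. By Eq. (18), with $R\ge3\ell/\tau$, $\psi$ is close on $I$ to a solution $u$ at phase $x'$.

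Choose nested subintervals $I_1\subset I_1'$ of $I$, of lengths $\ell_1$ and $n_1$, both regular at $x'$. Applying Eq. (15) to $u$ and $T^\tau\psi$ gives, for some $|\lambda|=1$,
$$
\|(T^\tau-\lambda)\psi\|_{I_1}\le\varepsilon_3\sqrt{\ell_1},\qquad
\varepsilon_3=C\Big[\Big(\frac{\ell_1}{n_1}\Big)^\gamma+\frac{n_1^2}{\ell_1\ell}+\rho'\sqrt{\ell/\ell_1}\Big]+o(1).
$$

Cut $\psi$ off across the first and last $\tau$ sites of $I_1$. By (F4) and Lemma 4(a), Eq. (13) becomes
$$
\sqrt{\ell_1}\le C\big(\varepsilon_3\sqrt{\ell_1}+\sqrt\tau\big).
$$
This is false if $\tau/\ell_1$, $\ell_1/n_1$, $n_1/\ell$ and $\rho'$ are chosen small, in this order. These choices fix $R$, after which Steps 3 and 2 fix $\rho$ and $\ell/L$. ∎

**Proof of the upper bound in Eq. (2).** Let $R=\lceil3/\varepsilon_0\rceil$. Divide a short interval of nonzero weight into $R$ equal parts, with conditional probabilities $\pi_i$. By Lemma 7, $\sum_i|\pi_i-1/R|\ge\varepsilon_0/3$. Hence
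$$
\frac1R\sum_i(R\pi_i)^{1/2}\le1-\frac18\Big(\sum_i|\pi_i-1/R|\Big)^2\le e^{-c}.
$$
For $q\le1/2$, Jensen's inequality gives $\sum_i\pi_i^q\le R^{1-q}e^{-2cq}$.

Iterate over $k$ levels, from the length $\ell$ to a short length $R^k\ell\asymp\xi$. Cover the ring by intervals of the latter length, with total weight at most 2. Hölder's inequality gives $\sum_ip_i^q\le C(N/\ell)^{1-q}e^{-2cqk}$, which is the required bound. Larger $q$ follow by monotonicity. If $\ell$ is not short, use $\mathrm{NPR}^{(\ell)}_q\le1$.

**Proof of the lower bound in Eq. (2).** Iterating Lemma 4(c) gives $p_i\le C(\ell/\xi)^\gamma\Lambda\xi/N$. Thus
$$
\mathrm{NPR}^{(\ell)}_q\ge\mathrm{NPR}^{(\ell)}_\infty\ge c\Lambda^{-1}(\ell/\xi)^{1-\gamma}.
$$

Only the case $q\le1/2$, $\ell\ll\xi$ remains. Take a short $n\asymp\xi$ and cut the ring at all bonds with $|a_j|<\kappa/n$. Subdivide it into regular pieces of lengths between $n$ and $2n$. Their weights $P_j$ are at most $\Lambda\xi/N$.

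Each piece contains $c\xi/\ell$ disjoint pairs of adjacent boxes. By Lemma 4(b), each pair has weight at least $c(\ell/\xi)^CP_j$. Therefore
$$
\sum_ip_i^q\ge c(\xi/\ell)^{1-Cq}\sum_jP_j^q\ge c(\xi/\ell)^{1-Cq}(\Lambda\xi/N)^{q-1}.
$$
This gives $\mathrm{NPR}_q^{(\ell)}\ge c\Lambda^{-1}(\ell/\xi)^{Cq}$. ∎

## VI. Extended states above the correlation length

I now prove Eq. (3) using localization in the rotated basis. The argument follows the phase-resonance method of Refs. [2,15]. The additional point is that all constants stay uniform as $\delta\to0$ when lengths are measured in units of $\xi$.

Since $\Lambda\le N/\xi$, assume that $N/\xi$ is large. Then $\xi=\lceil1/\delta\rceil$.

By Eq. (7), the Hilbert space splits into $N/Q\le2$ irreducible sectors of dimension $Q$. In each sector, the eigenbasis of $V$ turns the eigenvalue equation into

$$
K(\varphi_{n+1}+\varphi_{n-1})+2J\cos2\pi(x_1+n\beta)\,\varphi_n=E\varphi_n,\tag{19}
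$$

with $|\varphi_n|$ of period $Q$. Let $M_X$ be the quantity $M$ for Eq. (19), and let $F(\ell)$ be its maximum over phases on intervals of length at most $\ell$. The appendices prove two estimates.

**(G)** For every $L\ge C\xi$, there is $\ell\in[cL,L]$ with $F(\ell)\ge e^{cL/\xi}F(0.9\ell)$.

**(S)** Let $G$ be a vector-valued trigonometric polynomial of degree less than $\ell$, with $\ell\ge C$. Take three segments of $\beta$-orbits, each of at least $0.69\ell$ points, and suppose that all the points are $\varepsilon/\ell$-separated, with $\varepsilon\le1$. Then $\|G\|\ge c\varepsilon^C\max\|G\|$ at one of these points.

Partition $\mathbb Z_Q$ into blocks $B_i$ of lengths between $2\xi$ and $4\xi$, with first sites $n_i$. For a nonzero sector component $\varphi$, put $\mu_i=\|\varphi\|_{B_i}$. Let $d(i,j)$ be the distance from $n_i$ to $n_j$ divided by $\xi$. For a small constant $\eta$, call $i$ a *peak* if $\mu_j\le e^{\eta d(i,j)}\mu_i$ for all $j$. Any maximizer of $j\mapsto\mu_je^{-\eta d(i,j)}$ is a peak, so

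$$
\sum_i\mu_i\le C\sum_{\text{peaks}}\mu_i.\tag{20}
$$

Call an integer $n$ *$d$-resonant* if $|2x_1+n\beta|_{\mathbb T}\le e^{-\eta d}/\xi$.

**Lemma 8.** *There is a constant $d_0$ such that, if two peaks satisfy $|n_i-n_j|=d\xi\le Q/4$ with $d\ge d_0$, then a $d$-resonant integer lies within $d\xi/10$ of $n_i+n_j$.*

*Proof.* Take $\ell$ from (G) with $L=d\xi/20$. Let $I$ have length $\ell$ and center within $0.35\ell$ of $n_i$. Write $I=I_-\cup I_+$, with $I_-\cap I_+=B_i$ and $|I_\pm|\le0.9\ell$.

Choose a solution $v$ orthogonal to $\varphi$ on $B_i$, with Wronskian 1. By (F1), on $I_\pm$ one has $v=\lambda\varphi+v'$ with $\|v'\|_{I_\pm}=M_X(I_\pm)/\|\varphi\|_{I_\pm}$. Orthogonality on $B_i$ gives $|\lambda|\mu_i\le\|v'\|_{I_\pm}$. Hence $\|v\|_{I_\pm}\le2F(0.9\ell)/\mu_i$. For small $\eta$ and large $d$,

$$
M_X(I)\le\|\varphi\|_I\|v\|_I\le C\sqrt d\,e^{\eta d}F(0.9\ell)\le e^{-c_2d}F(\ell),\tag{21}
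$$

with $c_2$ independent of $\eta$. The same holds near $n_j$.

As a function of the phase at the center of $I$, $M_X(I)$ is even. It is also the norm of a trigonometric polynomial of degree less than $\ell$. Thus Eq. (21) holds on four orbit segments: one for each peak, and their two reflections.

Suppose no $d$-resonant integer lies within $d\xi/10$ of $n_i+n_j$. By Eq. (8), such integers cannot lie that close to both $2n_i$ and $2n_j$. The two unreflected segments and one reflected segment are therefore $ce^{-\eta d}/\ell$-separated. Now (S) gives $e^{-c_2d}\ge ce^{-C\eta d}$, which is false for small $\eta$ and large $d_0$. ∎

Let $n_*$ minimize $|2x_1+n\beta|_{\mathbb T}$ modulo $Q$. Define $R_i$ as the supremum of $d_0$ and of those $d$ for which a $d$-resonant integer $n\not\equiv n_*$ lies within $2d\xi$ of $2n_i$. The numbers $R_i$ do not depend on the eigenstate.

For $n\not\equiv n_*$ one has $|2x_1+n\beta|_{\mathbb T}\ge1/(2Q)$, and at most $2Qe^{-\eta d}/\xi$ such residues are $d$-resonant. Each affects at most $Cd$ blocks at that value of $d$. Hence

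$$
R_i\le C\ln(2N/\xi),\qquad\sum_iR_i^2\le CQ/\xi.\tag{22}
$$

Consider three peaks $n_1<n_2<n_3$ in an arc of length $Q/4$, all with $R_i\le t$. Suppose their mutual distances exceed $t\xi$. The three resonances supplied by Lemma 8 are then congruent to $n_*$ and differ by less than $Q$, so they coincide. This implies
$$
n_3-n_1=(n_2+n_3)-(n_1+n_2)\le(n_3-n_1)/10,
$$
which is impossible.

There are therefore at most $Ct$ peaks with $R_i\le t$. In particular, $\sum_{\text{peaks}}R_i^{-2}\le C$. Equations (20) and (22) and the Cauchy-Schwarz inequality give

$$
\Big(\sum_i\mu_i\Big)^2\le C\min\Big\{\ln(2N/\xi)\sum_i\mu_i^2,\ \sum_iR_i^2\mu_i^2\Big\}.\tag{23}
$$

Finally, return to position space. Majorize the indicator of an interval of length $\xi$ by a multiple of a $Q$-periodic Fejér kernel. This is a combination of the operators $Z^{2m}$ with $|m\beta|_{\mathbb T}\le1/\xi$, with coefficients at most $C\xi/Q$. By Eq. (8), these $m$ are $c\xi$-separated modulo $Q$.

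Since $Z^2=-WV^{-1}$, each $Z^{2m}$ preserves the sectors and acts there as a shift by $m$, up to phases. Only boundedly many of these shifts connect a given pair of blocks. Consequently,
$$
\Lambda(\psi)\le C\sum_{\text{sectors}}\Big(\sum_i\mu_i\Big)^2 .
$$
The first bound in Eq. (3) follows from Eq. (23). The second follows from Eqs. (22) and (23), because completeness gives $\langle\mu_i^2\rangle=|B_i|/N$. This completes the proof of the theorem. ∎

## VII. Discussion

The position-space signature of the hidden transition reported in Ref. [3] holds for every eigenstate at every phase. It also extends away from the critical point. Below $\xi$ the probability is split unevenly at every scale, and above $\xi$ the average NPR loses no more than a constant factor. The curved-spacetime Hamiltonian $\mathcal H'_{\rm RAA}$ of Ref. [3] has the same hopping moduli as Eq. (1), so the position-space results apply to it unchanged.

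Some arithmetic assumption is necessary. Take $P=1$, $N=2Q$ with $Q$ odd, $J=K$ and $x=0$. The semiclassical zero mode of Ref. [11] then lives on the odd sites of $[1,Q]$, with $|\psi_n|^2$ comparable to $1/\min\{n,Q+1-n\}$ before normalization. It has $D_q=1$ for $q<1$ and $D_q=0$ for $q>1$, so both sides of Eq. (5) fail.

The exponent $\gamma$ comes from compactness arguments and is not explicit. The theorem does not determine the values of $D_q$, or show that the finite-size exponents converge along a given sequence of approximants. Those questions are not settled here.

## Appendix A: Growth in the rotated basis

I first show that, for some $F_0>0$,

$$
c\,\delta\ell\le\ln[F(\ell)/F_0]\le C\delta\ell\qquad(\ell\ge C\xi).\tag{A1}
$$

The propagator of Eq. (19) at distance $a$ is a trigonometric polynomial of degree $a-1$, with leading coefficient of modulus $e^{\delta(a-1)}/K$. If $\delta\ge c$, this and the one-step bound $Ce^\delta$ on transfer matrices prove Eq. (A1) with $F_0=1/K$.

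For small $\delta$, compare the two bases. Consider formal series in $T^{-1}$ and $Z^{-1}$ with exponents bounded below. In this ring, $H-E$ equals $KW$ times a power series with constant term 1, so it has a unique inverse.

The position-space propagator, expanded in $Z^{-1}$, is a right inverse in this ring. So is the propagator of Eq. (19), which is a sum of monomials $W^{-a}V^b\propto T^{-(a-b)}Z^{-(a+b)}$ with $|b|<a$. Their coefficients therefore agree up to phases.

For $\operatorname{Im}z<0$, the nonconstant part of $h_k(z)$ is $i\sum_te^{-i\pi tz}$, summed over $t\ge1$ with $t\equiv k+1\pmod 2$. By Lemma 1, the coefficient $g_{k,t}$ of $T^{-k-1}Z^{-t}$ thus satisfies, for $k<Q$,
$$
|g_{k,t}|=e^{\delta t/2}\Big|\sum_jr_j^{(k)}e^{-i\pi tj\beta}\Big|.
$$
Parseval's identity gives
$$
\int_0^1M_X([1,\ell])^2dx_1=\sum_{a<\ell}(\ell-a)\sum_{k+1+t=2a}|g_{k,t}|^2 .
$$

For short $\ell$, Eq. (9) and Lemma 3 bound this by $C\mathcal M(\ell)^2$. For any $\ell\ge C$, retain only $k<c\min\{\ell,\xi\}$ and $\ell/2\le t\le\ell$. The lower bound in Eq. (9) gives

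$$
F(\ell)\ge c\,e^{\delta\ell/4}\,\ell\,\sigma(c\min\{\ell,\xi\}).\tag{A2}
$$

By Bernstein's inequality, $M_X([1,\ell])\ge F(\ell)/2$ on an arc of length $c/\ell$. For short $\ell$, every orbit segment of length $C\ell$ visits this arc. Hence $F(\ell)\le2\min_{x_1}M_X([1,C\ell])$.

Together these bounds show that $M_X(I)\asymp\mathcal M(|I|)$ at every phase when $C\le|I|\le c\xi$. Fix a short $\xi_0\asymp\xi$. By (F3), the norms of any solution on adjacent blocks of length $\xi_0$ are comparable. By (F1), $F(\ell)\le e^{C\ell/\xi}\mathcal M(\xi_0)$ for $\ell\ge\xi$. With Eq. (A2), this proves Eq. (A1) for $F_0=\mathcal M(\xi_0)$.

For a small constant $c_*$, Eq. (A1) gives $F(L)\ge e^{c\delta L}F(c_*L)$. A bounded number of steps $\ell\to\lfloor0.9\ell\rfloor$ lead from $L$ to $c_*L$. Since $\delta\ge1/\xi$, one of these steps satisfies (G).

## Appendix B: Sampling inequality

Estimate (S) is a version of Beurling's sampling argument [16] that keeps track of the separation.

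Project $G$ on its value at a point $x_*$ of maximal norm, normalize, and use the variable $t=\ell(x-x_*)$. This gives an entire function with $h(0)=1$ and $|h(t)|\le e^{2\pi|\operatorname{Im}t|}$. If $n(r)$ counts its zeros in $|t|\le r$, Jensen's formula gives

$$
\int_0^{R}\frac{n(r)}r\,dr\le4R.\tag{B1}
$$

The three segments place at least $4.14r-C\sqrt r$ points in $[-r,r]$ for $1\le r\le\ell/2$. To see this, split each segment into $O(\sqrt r)$ runs whose length is a convergent denominator of $\beta$ comparable to $\ell/\sqrt r$. Each run has bounded discrepancy, and the incomplete runs account for $O(\sqrt r)$ of the expected count.

Fix a large constant $R$. The function $h$ has at most $C$ zeros $z_i$ in $|t|\le2R$. Dividing them out and applying Harnack's inequality gives $|h(t)|\ge c\prod_i|t-z_i|$ on $|t|\le R$.

Suppose $|h|<c(\varepsilon/2)^C$ at every sampling point. Each point in $[-R,R]$ then has its own zero at distance less than $\varepsilon/2$. The integral in Eq. (B1) is at least $4.14R-C\sqrt R$, which exceeds $4R$ for large $R$. This contradiction proves (S).
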